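\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\mult}{\mathsf m}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Dense weight modules of affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dichotomy for the simple dense weight modules of any affine
Kac--Moody algebra, with no restriction on the weight multiplicities. Such a
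module either comes from a finite-dimensional Lie algebra by the loop
construction, or has weight spaces on which the centralizer of the Cartan
subalgebra satisfies no nontrivial relation. At nonzero level only the second
case occurs, every weight space has growth $e^{\sqrt n}$, and twisted
localization shows that the modules admit no classification by Borel invariants.
We also determine the primitive ideals of the enveloping algebras of loop
algebras.
\end{abstract}
\maketitle

\section{Introduction}

A simple weight module of an affine Lie algebra is called dense if its weights
fill a coset of the root lattice. Dense modules are the core of the
classification problem for weight modules. They cannot be parabolically induced,
and Futorny conjectured that they are the only simple weight modules with this
property (\cite{F2}, see also \cite{Bu}). For modules with finite weight
multiplicities the classification was obtained in \cite{FT} at nonzero level and
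in \cite{DG} in general. It shows that a simple dense module with finite
multiplicities is a {\em loop module}: it has level zero and is built from a
module of a finite-dimensional quotient of the loop algebra.

What is known about dense modules with infinite multiplicities consists mostly of
constructions. Tensor products of highest weight modules with loop modules were
studied in \cite{CP} and \cite{GZ}. Futorny, Grantcharov and Martins \cite{FGM}
obtained dense modules of $A_1^{(1)}$ by twisted localization of the first free
field realization, as a step towards a classification. For the finite-dimensional
algebra $\mathfrak{sl}_3$, the simple weight modules with arbitrary
multiplicities have recently been classified \cite{GHN}. It is natural to ask how
far the affine classification can be extended beyond finite multiplicities.

In this paper we study all simple dense modules, for all affine types and all
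levels. A weight space $V_\mu$ of a simple module $V$ is a simple module over the
algebra $B_\mu$, the centralizer of the Cartan subalgebra in the enveloping
algebra, reduced at $\mu$. Our main result, Theorem \ref{main}, says that {\em
$V_\mu$ is a faithful $B_\mu$-module if and only if $V$ is dense and is not a
loop module}. So the hypothesis of finite multiplicities in the result quoted
above can be replaced by a much weaker one: a single nontrivial relation, on a
single weight space, forces a dense module to be a loop module. All other simple
dense modules with a given support have the same annihilators on all weight
spaces. Along the way we find all primitive ideals of the enveloping algebra of a
loop algebra (Theorem \ref{prim}).

At nonzero level we show that the second half of the dichotomy is out of reach of
classification. Every weight space of every simple dense module has growth
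$e^{\sqrt n}$, the largest that the Poincar\'e--Birkhoff--Witt theorem allows
(Theorem \ref{growth}). Moreover, for every support, twisted localization gives a
family of simple dense modules that depends polynomially on a sequence of complex
numbers, in which two members are isomorphic exactly when the sequences
eventually agree (Theorem \ref{family}). By a theorem of Kechris and Louveau
\cite{KL}, this excludes any Borel classification by numerical parameters, by
countable structures, or by orbits of a Polish group. We do not prove these last
two results at level zero.

The closest earlier work concerns ideals of the whole enveloping algebra. Chari
\cite{Ch} found the annihilators of Verma modules. Biswal and Sierra \cite{BS}
proved that the enveloping algebra reduced at a nonzero level is simple, and that
at level zero its proper quotients have polynomial growth. We recall the first of
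these results with a proof. It does not by itself control weight spaces, since
$B_\mu$ is never simple. The relation between supports and ideals of torus
invariants was studied for Weyl algebras by Musson and Van den Bergh \cite{MV}.
We also use the polynomial interpolation of conjugation due to Deodhar and
Mathieu \cite{D,M}, the argument of Martindale's lemma \cite{Ma}, and infinite
tensor products in the manner of Glimm \cite{Gl}. Futorny's conjecture is not
used.

Sections 2 and 3 contain notation and standard facts. The results on annihilators
and growth are stated in Section 4 and proved in Section 5. Section 6 treats
twisted localizations of induced modules and the impossibility of a
classification.

\section{Notation and conventions}

We work over $\C$. Let $\s=\s_-\oplus\s_0\oplus\s_+$ be a triangular
decomposition of a simple finite-dimensional Lie algebra, let $\sigma$ be a
diagram automorphism of order $r\in\{1,2,3\}$, and let $\zeta$ be a primitive
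$r$-th root of unity. The loop algebra is
$$L=\bigoplus_{n\in\Z}L[n],\qquad
L[n]=\{x\in\s\mid\sigma x=\zeta^nx\}\otimes t^n .$$
Elements of $L[n]$ have {\em degree} $n$. The decomposition of $\s$ gives
$L=L_-\oplus L_0\oplus L_+$. Put $\tau=t^r$. Then $L$ is a Lie algebra over
$\C[\tau^{\pm1}]$, free of finite rank, and $L/(\tau-z)L\simeq\s$ for $z\ne0$.

Let $\g=L\oplus\C c\oplus\C d$ be the affine Lie algebra, where $c$ is central
and $d$ is the degree derivation. Every affine Kac--Moody algebra has this form
\cite[Chapters 7, 8]{K}. The Cartan subalgebra is
$\h=\s_0^\sigma\oplus\C c\oplus\C d$. We write $Q$ for the root lattice,
$Q_\R$ for its real span, and $\delta$ for the imaginary root of degree $1$.

The {\em height} is the eigenvalue of $\ad\rho^\vee$, where
$\rho^\vee\in\s_0^\sigma$ is the half-sum of the positive coroots of $\s$. Let
$\theta$ be the highest root of $\s$. The elements of maximal height in $L$ form
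an abelian subalgebra $L_\theta$ of $\g$, with a basis $e_n=\tau^ne_0$,
$n\in\Z$. The vector $e_n$ belongs to a real root $\beta_n=\beta_0+rn\delta$.
Put $h=\theta^\vee\otimes1$ and $h_n=\tau^nh$. Then $[h_m,e_n]=2e_{m+n}$ and
$\beta_n^\vee\in h+\C c$.

The scalar by which $c$ acts on a simple module is its {\em level} $k$. We put
$U=U(\g)/(c-k)$. The filtration of $U$ by {\em length} is denoted by
$U_{\le N}$, and symbols are taken in $S(L\oplus\C d)$. The centralizer of $\h$
in $U$ is $U_0$. For $\mu\in\h^*$ with $\mu(c)=k$, let $\m_\mu$ be the maximal
ideal of $U(\h)$ defined by $\mu$, and set
$$B_\mu=U_0/U_0\m_\mu .$$
By the PBW theorem, every root vector acts injectively on $U/U\m_\mu$.

\section{Preliminaries}

A $\g$-module $V$ is a {\em weight module} if $V=\bigoplus_{\mu\in\h^*}V_\mu$.
If $V$ is simple, its support $\Supp V$ lies in a coset of $Q$, and each nonzero
$V_\mu$ is a simple $B_\mu$-module. We call $V$ {\em dense} if $\Supp V$ is the
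whole coset.

\subsection{Loop modules}
Let $0\neq q\in\C[\tau]$, and let $E$ be a simple module of the
finite-dimensional Lie algebra $L/qL$ on which $\s_0^\sigma$ is diagonalizable.
For $b\in\C$ the space $E\otimes s^b\C[s^{\pm1}]$ is a weight $\g$-module of
level zero: $x\in L[n]$ acts as $x\otimes s^n$, and $d$ acts as $s\,\partial_s$.
A {\em loop module} is a simple submodule of a module of this form.

\subsection{Action of root vectors}

\begin{lemma}\label{dich}
Let $a$ be a real root vector or an element of the commutative subalgebra
$S(L_\theta)\subset U$. On a simple module, $a$ acts injectively or locally
nilpotently.
\end{lemma}

\begin{proof}
If $\ad a$ is locally nilpotent on $U$, the vectors killed by a power of $a$ form
a submodule. This is the case for real root vectors. Let $a\in S(L_\theta)$. In
the commutative algebra generated by left and right multiplications by the $e_n$,
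the operator $\ad a$ lies in the ideal generated by the $\ad e_n$. A product of
three operators $\ad e_n$ kills $\g$ for reasons of height. Hence
$(\ad a)^{2N+1}U_{\le N}=0$.
\end{proof}

Let $(x,\alpha^\vee,y)$ be the $\mathfrak{sl}_2$-triple of a real root $\alpha$.
Put $\omega(a)=a(a+2)/4$, and let $\mathcal C=yx+\omega(\alpha^\vee)$ be the
Casimir element.

\begin{lemma}\label{sl2}
Let $V$ be a weight module on which $x$ is locally nilpotent.
\begin{itemize}
\item[(i)] $\mathcal C$ is locally finite on $V_\nu$, with eigenvalues among
$\omega(\nu(\alpha^\vee)+2m)$, $m\ge0$.
\item[(ii)] If $n\ge\max\{0,-\re\nu(\alpha^\vee)\}$, then
$x^n:V_\nu\to V_{\nu+n\alpha}$ is surjective and $y^n:V_{\nu+n\alpha}\to V_\nu$
is injective.
\end{itemize}
\end{lemma}

\begin{proof}
Put $a=\nu(\alpha^\vee)$. The operators $y^nx^n$ on $V_\nu$ and $x^ny^n$ on
$V_{\nu+n\alpha}$ are both equal to $\prod_{j=0}^{n-1}(\mathcal C-\omega(a+2j))$.
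The first fact gives (i). For $0\le j<n$ and $m\ge0$, the equality
$\omega(a+2n+2m)=\omega(a+2j)$ means $a+n+m+j+1=0$. This is impossible in (ii),
so $x^ny^n$ is bijective on $V_{\nu+n\alpha}$.
\end{proof}

\subsection{Twisted localization}\label{loc}
Let $(e_0,\beta_0^\vee,f)$ be an $\mathfrak{sl}_2$-triple. The powers of $f$ form
an Ore set in $U$. The formula
$$\Theta_z(u)=\sum_{j\ge0}\binom zj(\ad f)^j(u)f^{-j},\qquad z\in\C,$$
defines an automorphism of $U[f^{-1}]$, equal to conjugation by $f^z$ when
$z\in\Z$ (\cite{D}, \cite{M}). For a module $M$ with injective action of $f$,
the {\em twisted localization} $\mathcal D^zM$ consists of the symbols $f^zv$,
$v\in M[f^{-1}]$, with $u\cdot f^zv=f^z\,\Theta_{-z}(u)v$. If $v$ has weight
$\nu$, then $f^zv$ has weight $\nu-z\beta_0$.

\section{Annihilators and growth of weight spaces}

The main result of the paper is the following.

\begin{theorem}\label{main}
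Let $V$ be a simple weight module of an affine Lie algebra, and let
$\mu\in\Supp V$. Then $V_\mu$ is a faithful $B_\mu$-module if and only if $V$ is
dense and is not a loop module.
\end{theorem}

\begin{corollary}\label{cor}
For a simple dense module $V$ the following are equivalent.
\begin{itemize}
\item[(i)] $V$ is a loop module.
\item[(ii)] For some $\mu\in\Supp V$, the image of $B_\mu$ in
$\operatorname{End}V_\mu$ has finite Gelfand--Kirillov dimension.
\item[(iii)] For some $\mu\in\Supp V$, the $B_\mu$-module $V_\mu$ is not
faithful.
\end{itemize}
None of these conditions holds if the level is nonzero.
\end{corollary}

Condition (ii) holds, for example, if one weight space of $V$ is
finite-dimensional. For the annihilator of the whole module we have the following
statement.

\begin{theorem}\label{prim}
\begin{itemize}
\item[(i)] The nonzero primitive ideals of $U(L)$ are exactly the inverse images
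of the primitive ideals of the algebras $U(L/qL)$, $0\ne q\in\C[\tau]$.
\item[(ii)] A simple weight $\g$-module has nonzero annihilator in $U$ if and
only if it is a loop module.
\end{itemize}
\end{theorem}

To measure the size of a weight space, give the elements of $L[n]$ the {\em cost}
$1+|n|$, and give $d$ the cost $1$. Let $F_nU$ be the span of the products of
total cost at most $n$.

\begin{theorem}\label{growth}
Let $V$ be a simple dense module of nonzero level, let $0\ne v\in V$, and let
$\mu\in\Supp V$. There are constants $c_1,c_2>0$ such that, for all large $n$,
$$e^{c_1\sqrt n}\le\dim\big(F_nU\cdot v\cap V_\mu\big)\le e^{c_2\sqrt n}.$$
\end{theorem}

\section{Proofs of Theorems \ref{main}, \ref{prim} and \ref{growth}}

We start with the easy implications. On a weight space of a loop module, $B_\mu$
acts through the image of $U(L/qL)$, which has finite Gelfand--Kirillov
dimension. On the other hand, $B_\mu$ contains the polynomial algebra in the
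infinitely many elements $h_{-n}h_n$, $n\ge1$. This gives
(i)$\Rightarrow$(ii)$\Rightarrow$(iii) in Corollary \ref{cor}. Next, suppose that
$V_\nu=0$ for some $\nu\in\mu+Q$. Choose products of root vectors $x$ and $y$ of
weights $\nu-\mu$ and $\mu-\nu$. Then $yx$ is a nonzero element of $B_\mu$ that
kills $V_\mu$.

For Theorem \ref{main} and Corollary \ref{cor} it remains to show that a dense
module with an unfaithful weight space is a loop module.

\subsection{Ideals of the enveloping algebra}
Let $R_N=\C[z_1^{\pm1},\dots,z_N^{\pm1}]$ act on $L^{\otimes N}$, with $z_i$
acting as $\tau$ on the $i$-th factor. Then $L^{\otimes N}$ is a free
$R_N$-module of finite rank, and the adjoint action of $L$ is $R_N$-linear. Call
a point of $(\C^\times)^N$ {\em general} if its coordinates are distinct. The
fiber of $L^{\otimes N}$ at a general point is $\s^{\otimes N}$. By the Chinese
remainder theorem, $L$ acts on it through a surjection $L\to\s^N$ that maps $L_+$
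onto $\s_+^N$. So this fiber is a simple $L$-module, and its $L_+$-invariants
form the line of maximal height.

Let $\mult:L^{\otimes N}\to U$ be the multiplication map, and put
$\langle p\rangle=\mult(p\,e_0^{\otimes N})$ for $p\in R_N$. This element depends
only on the symmetrization of $p$. The map $p\mapsto\langle p\rangle$ identifies
the ring $\Lambda_N$ of symmetric Laurent polynomials with $S^N(L_\theta)$. We
have
\begin{equation}\label{power}
[h_n,\langle p\rangle]=2\langle(z_1^n+\dots+z_N^n)p\rangle ,
\end{equation}
and the power sums with $n\in\Z$ generate $\Lambda_N$. Hence a subspace that is
stable under all $\ad h_n$ and contains $\langle p\rangle$, $p\in\Lambda_N$,
contains $\langle\Lambda_Np\rangle=\langle R_Np\rangle$.

\begin{lemma}\label{top}
Let $J$ be a nonzero two-sided ideal of $U$ or of $U(L)$, and let $N$ be the
least length of a nonzero element of $J$. Then $J$ contains $\langle p\rangle$
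for some nonzero $p\in\Lambda_N$.
\end{lemma}

\begin{proof}
Heights are bounded on $U_{\le N}$. Choose a nonzero $w\in J\cap U_{\le N}$ of
maximal height. Then $[L_+,w]=0$. Write the symbol of $w$ as
$\sum_{j=0}^as_jd^j$, with $s_j\in S^{N-j}(L)$ and $s_a\ne0$.

Suppose that $a\ge1$. The coefficient of $d^{a-1}$ in the equation $[e_n,w]=0$
gives
$$[e_n,s_{a-1}]=a\,(\deg e_0+rn)\,e_ns_a\qquad(n\in\Z).$$
View both sides as symmetric tensors. Then $[e_n,s_{a-1}]=\sum_iz_i^nA_i$ and
$e_ns_a=\sum_iz_i^nA_i'$, where the tensors $A_i$ and $A_i'\ne0$ do not depend on
$n$. The sequences $(z_i^n)_n$ and $(nz_i^n)_n$ are linearly independent over the
field of rational functions, so we get a contradiction.

Thus the symbol of $w$ is an $L_+$-invariant tensor in $L^{\otimes N}$. Looking
at the general fibers, we see that it lies in $L_\theta^{\otimes N}$. So the
height of $w$ is $N$ times that of $\theta$. The elements of $U_{\le N}$ of this
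height form $S^N(L_\theta)$.
\end{proof}

\begin{lemma}\label{gen}
Let $N\ge1$ and $0\ne p\in R_N$. There are $a_1,\dots,a_m\in U(L)$ and
$0\ne P\in R_N$ such that
$P\,L^{\otimes N}\subset\sum_i a_i\,(R_N\,p\,e_0^{\otimes N})$.
\end{lemma}

\begin{proof}
The space $X=U(L)R_N\,p\,e_0^{\otimes N}$ is an $R_N$-submodule of
$L^{\otimes N}$. Since $R_N$ is Noetherian, $X$ is generated by finitely many
elements $a_i(p\,e_0^{\otimes N})$. At a general point where $p\neq0$, the image
of $X$ in the fiber is a nonzero $L$-submodule, hence the whole fiber. By
Nakayama's lemma, $L^{\otimes N}/X$ is killed by some $P\ne0$.
\end{proof}

\begin{proposition}[\cite{BS}]\label{simple}
If $k\ne0$, the algebra $U$ is simple.
\end{proposition}

\begin{proof}
Let $J$ be a proper nonzero ideal, and take $N\ge1$ and $p$ from Lemma \ref{top}.
Let $U'\subset U$ be the subalgebra generated by $L$. The symbols of the elements
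of $J\cap U'_{\le N}$ form an $L$-submodule of $S^N(L)$. By \eqref{power} and
Lemma \ref{gen}, it contains the image of $PL^{\otimes N}$ for some $P\neq0$. We
may take $P$ to be a symmetric polynomial divisible by $z_1\cdots z_N$. The
tensor $Ph^{\otimes N}$ then gives an element $u\in J\cap U'$ whose symbol $s$ is
a nonzero homogeneous polynomial of degree $N$ in $h_1,h_2,\dots$.

The element $[h_{-n},u]\in J$ has length less than $N$, so it is zero. Identify
$U'$ with $S(L)$ by symmetrization, and set the variables from $L_\pm$ equal to
zero. Both operations commute with $\ad h_{-n}$. In degree $N-1$ we obtain
$k\,\partial s/\partial h_n=0$ for all $n\geq1$, a contradiction.
\end{proof}

At level zero $U(L)$ is a subalgebra of $U$, and $\mult$ commutes with the
adjoint action of $L$.

\begin{proposition}\label{loop}
Let $N\ge1$ and $0\ne P\in R_N$.
\begin{itemize}
\item[(i)] A simple $L$-module $E$ killed by $\mult(PL^{\otimes N})$ is killed by
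$qL$ for some nonzero $q\in\C[\tau]$.
\item[(ii)] A simple weight $\g$-module $V$ of level zero killed by
$\mult(PL^{\otimes N})$ is a loop module.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Take $N$ minimal. If $N=1$ we are done. Otherwise write
$P=\sum_jP_jz_N^j$ with $P_j\in R_{N-1}$. By minimality there is
$a\in L^{\otimes(N-1)}$ such that the elements $u_j=\mult(P_ja)$ do not all act
by zero. We claim that, as operators on $E$,
\begin{equation}\label{insert}
\sum_ju_j\,u\,(\tau^jx)=0\qquad\text{for all }u\in U(L),\ x\in L.
\end{equation}
For $u=1$ this is the hypothesis. The general case follows by induction on the
length of $u$, because $y\,(\tau^jx)=(\tau^jx)\,y+\tau^j[y,x]$ for $y\in L$.

Choose $v\in E$ and $\varphi\in E^*$ so that the numbers $q_j=\varphi(u_jv)$ are
not all zero. Let $x\in L$, $v'\in E$ and $\psi\in E^*$. Since $E$ has countable
dimension, $\operatorname{End}_LE=\C$. By the density theorem, some $u\in U(L)$
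agrees with the linear map $\psi(\cdot)\,v$ on the finitely many vectors
$(\tau^jx)v'$. Applying \eqref{insert} to $v'$ and then applying $\varphi$, we
get $\sum_jq_j\psi((\tau^jx)v')=0$. So $q=\sum_jq_j\tau^j$, multiplied by a power
of $\tau$, has the required property.

(ii) A nonzero vector of weight $\mu$ generates $V$ over $U(L)$. So there is a
surjection $\pi:V\to E$ onto a simple $L$-module, and (i) applies to $E$. The map
that sends $v\in V_\nu$ to $\pi(v)\otimes s^{\nu(d)}$ is a nonzero
$\g$-homomorphism $V\to E\otimes s^{\mu(d)}\C[s^{\pm1}]$, hence is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prim}]
By Lemma \ref{top}, \eqref{power} and Lemma \ref{gen}, a proper nonzero ideal of
$U(L)$, or of $U$ with $k=0$, contains some $\mult(PL^{\otimes N})$ with $N\ge1$
and $P\ne0$. Propositions \ref{simple} and \ref{loop} now give one direction of
both statements. The converse in (i) is clear. On a loop module $U(L)$ acts
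through $U(L/qL)\otimes\C[s^{\pm1}]$, which has finite Gelfand--Kirillov
dimension, so the action is not faithful.
\end{proof}

\subsection{From one weight to a cone of weights}
From now on $V$ is a simple weight module and $\mu\in\Supp V$. Let
$C\subset Q_\R$ be a nonempty open convex cone. A {\em $C$-region} is a set of
the form $(\mu+Q)\cap(\mu+\gamma+C)$ with $\gamma\in Q_\R$. Every $C$-region is
nonempty, and any finite intersection of $C$-regions contains a $C$-region.
Therefore
$$I(C)=\{w\in U\mid\text{there is a $C$-region $\Omega$ with $wV_\nu=0$ for all }
\nu\in\Omega\}$$
is a two-sided ideal of $U$. It is proper if $V$ is dense.

\begin{lemma}\label{cone}
There are a cone $C$ and a $C$-region $\Omega$ with the following properties.
\begin{itemize}
\item[(i)] For each $\nu\in\Omega$, some product of root vectors maps $V_\nu$
injectively into $V_\mu$.
\item[(ii)] If $e_0$ is locally nilpotent on $V$, then
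$\re\nu(\beta_0^\vee)\ge0$ for all $\nu\in\Omega$.
\item[(iii)] If $V_\mu$ is not a faithful $B_\mu$-module, then $I(C)\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\beta_0$ is conjugate to a simple root, $Q$ has a basis
$\alpha_0,\dots,\alpha_\ell$ of real roots with $\alpha_\ell=\beta_0$. Let $x_i$
be a root vector of weight $\alpha_i$. Put $\varepsilon_i=1$ if $x_i$ is locally
nilpotent on $V$, and $\varepsilon_i=-1$ if it is injective. Define
$\Omega_{-1}=\{\mu\}$ and
$$\Omega_i=\big\{\nu+\varepsilon_in\alpha_i\ \big|\ \nu\in\Omega_{i-1},\ n\in\Z,\
n\ge\max\{0,-\re\nu(\alpha_i^\vee)\}\big\}.$$
For large $K$, the set $\Omega_\ell$ contains all weights
$\mu+\sum_i\varepsilon_in_i\alpha_i$ with integers $n_i>K(1+\sum_{j<i}n_j)$.
These weights form a $C$-region $\Omega$ for an open simplicial cone $C$. Part
(ii) follows from the last step of the construction. Part (i) follows by
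induction, using Lemma \ref{sl2}(ii) when $\varepsilon_i=1$ and the injectivity
of $x_i$ when $\varepsilon_i=-1$.

For (iii) we show by induction that some $w\in U\setminus U\m_\mu$ kills $V_\nu$
for all $\nu\in\Omega_i$. For $i=-1$ this is the hypothesis. Let $w$ be such an
element for $\Omega_{i-1}$. Put $x=x_i$ and $w_j=(\ad x)^j(w)$, and choose $M$
with $w_{M+1}=0$. Let $H\in\h+\C\subset U(\h)$ be such that, for $\nu\in\mu+Q$,
the value $H(\nu)$ is the coefficient of $\alpha_i$ in $\nu-\mu$. It vanishes on
$\Omega_{i-1}$. Let $\nu\in\Omega_{i-1}$, and let $n$ be as in the definition of
$\Omega_i$.

If $\varepsilon_i=1$, put
$$w'=\sum_{j=0}^Mw_j\,x^{M-j}\binom{H+M}{j}.$$
For $v\in V_\nu$ we have
$$w'x^nv=\sum_j\binom{n+M}{j}w_j\,x^{n+M-j}v=x^{n+M}wv=0 .$$
By Lemma \ref{sl2}(ii), $w'$ kills $V_{\nu+n\alpha_i}$.

If $\varepsilon_i=-1$, put
$$w'=\sum_{j=0}^M(-1)^jx^{M-j}\,w_j\binom{-H}{j}.$$
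For $v\in V_{\nu-n\alpha_i}$ we have
$$x^nw'v=x^M\sum_{j\le n}(-1)^j\binom nj x^{n-j}w_jv=x^Mwx^nv=0 .$$
Since $x$ is injective, $w'$ kills $V_{\nu-n\alpha_i}$.

In both cases $H(\mu)=0$ gives $w'\equiv x^Mw$ modulo $U\m_\mu$. Hence
$w'\notin U\m_\mu$.
\end{proof}

\subsection{The case $k\ne0$}
If $V$ is dense and $V_\mu$ is not faithful, then $I(C)$ is a proper nonzero
ideal by Lemma \ref{cone}. This contradicts Proposition \ref{simple}, so Theorem
\ref{main} holds at nonzero level. For Theorem \ref{growth} we need one more
lemma.

\begin{lemma}\label{dom}
Let $V$ be dense. There are a finite set $\Phi\subset Q$ and an integer $K$ with
the following property. For all $\nu\in\mu+Q$ and $j\in\Z$, the space
$V_{\nu+j\delta}$ embeds in a direct sum of at most $K$ spaces $V_{\nu+\gamma}$,
$\gamma\in\Phi$, by a map whose components are elements of $F_{K(1+|j|)}U$.
\end{lemma}

\begin{proof}
Twisting by the Chevalley involution, we may restrict attention to $j\le0$. The
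vectors killed by $L[n]$ for all large $n$ form a submodule, so it is $0$ or $V$.

Suppose it is $0$. Let $i$ be the least positive multiple of $r$ with $i\ge|j|$.
We have $[L[i],L[n]]=L[i+n]=\tau^{i/r}L[n]$ for all $n$, and the same holds with
$i+r$ in place of $i$. Indeed, each eigenspace of $\sigma$ is a nontrivial simple
$\s^\sigma$-module. So the space $L[i]+\dots+L[i+r]$ generates a subalgebra
containing $L[n]$ for all large $n$, and hence kills no nonzero vector. A basis
of this space consisting of root vectors gives the required map.

Now suppose that every vector is killed by $L[n]$ for large $n$. It is enough to
find a product of injective root vectors whose weight is a positive multiple of
$\delta$, since we can then use its powers. An imaginary root vector $x$ of
positive degree is now injective or locally nilpotent. Indeed, if $x^av=0$ and
$y\in\g$, then $(\ad x)^b(y)$ kills $\C[x]v$ for large $b$, so $yv$ is killed by
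a power of $x$.

Let $\Sigma$ be the set of weights of the injective root vectors that are real or
of positive degree. Degrees are bounded above on $\Sigma$, so
$\Sigma\subset\Sigma_0-\Z_{\ge0}\delta$ for a finite subset
$\Sigma_0\subset\Sigma$. If $\delta$ lies in the cone generated by $\Sigma_0$ and
$-\delta$, then a positive multiple of $\delta$ is a sum of elements of
$\Sigma_0$, and we are done.

Otherwise there is a linear function $\varphi$ on $Q_\R$ with $\varphi(\delta)>0$
and $\varphi\le0$ on $\Sigma$. All root vectors in
$\mathfrak u=\bigoplus_{\varphi(\alpha)>0}\g_\alpha$ are then locally nilpotent.
Take a nonzero weight vector $v$. For large $T$ it is killed by
$\bigoplus_{\varphi(\alpha)>T}\g_\alpha$, an ideal of finite codimension in
$\mathfrak u$. By the PBW theorem $U(\mathfrak u)v$ is finite-dimensional, so it
contains a nonzero weight vector killed by $\mathfrak u$. This vector generates
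$V$, so $\Supp V$ lies in a half-space. This contradicts density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
The number of basis elements of $\g$ of a given cost is bounded. So the upper
bound follows from the PBW theorem and the growth of the partition function.

For the lower bound, take $\Omega$ from Lemma \ref{cone} and $\Phi$ from Lemma
\ref{dom}, and choose $\nu$ with $\nu+\Phi\subset\Omega$. By density there is a
nonzero $v'\in V_\nu$, and $v'\in F_aU\cdot v$ for some $a$. The elements $h_j$,
$j\ne0$, generate a Weyl algebra $A\subset U$. Filter it by cost. Then
$\dim F_nA\ge e^{c\sqrt n}$ for some $c>0$ and all large $n$.

We use the standard proof of Bernstein's inequality \cite[Chapter 8]{KrL}. No
nonzero $u\in F_nA$ kills $F_nA\cdot v'$. This is clear for scalars. If $u$
involves $h_{-j}$ and kills $F_nA\cdot v'$, then $[h_j,u]$ is a nonzero element
of $F_{n'}A$ that kills $F_{n'}A\cdot v'$, where $n'$ is $n$ minus the cost of
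$h_j$. So the claim follows by induction. Hence $F_nA$ embeds in
$\operatorname{Hom}(F_nA\cdot v',F_{2n}A\cdot v')$, and
$\dim F_{2n}A\cdot v'\ge e^{c\sqrt n/2}$.

It follows that for some $j$ with $|j|\le2n$,
$$\dim\big(F_{2n+a}U\cdot v\cap V_{\nu+j\delta}\big)\ge e^{c\sqrt n/2}/(4n+1).$$
Apply Lemma \ref{dom}, and then Lemma \ref{cone}(i) to the finitely many weights
in $\nu+\Phi$. This embeds the space on the left in the direct sum of $K$ copies
of $F_{K'n}U\cdot v\cap V_\mu$, with $K'$ independent of $n$. The lower bound
follows.
\end{proof}

\subsection{The case $k=0$}
Let $V$ be dense of level zero, and suppose that $V_\mu$ is not faithful. Take
$C$ and $\Omega$ from Lemma \ref{cone}. The ideal $I(C)$ is proper and nonzero.
By Lemma \ref{top} it contains $w=\langle p\rangle$ with $N\ge1$ and
$0\ne p\in\Lambda_N$, and so it contains $\langle R_Np\rangle$. Shrinking
$\Omega$, we may assume that $w$ kills $V_\nu$ for all $\nu\in\Omega$.

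The difficulty is that the region killed by an element of $I(C)$ depends on the
element. We remove this dependence by making the region invariant under
translation by $\delta$.

\begin{lemma}\label{gaps}
Either all $e_n$ are locally nilpotent on $V$, or there is $m$ such that among
any $m$ consecutive vectors $e_n$ at least one is injective.
\end{lemma}

\begin{proof}
By Lemma \ref{dich}, the elements of $S(L_\theta)$ that are locally nilpotent on
$V$ form a prime ideal $\mathfrak p$. Each element of $\langle R_Np\rangle$ kills
a nonzero weight space, so it lies in $\mathfrak p$. Let $\mathbb F$ be the
fraction field of $S(L_\theta)/\mathfrak p$, and let $\xi_n\in\mathbb F$ be the
image of $e_n$. Define a linear function $\xi$ on $\mathbb F[z^{\pm1}]$ by
$\xi(z^n)=\xi_n$. Then $\xi^{\otimes N}$ vanishes on the ideal generated by $p$.

Let $N'\ge1$ be minimal such that $\xi^{\otimes N'}$ vanishes on a nonzero ideal
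$(P)$ of $\mathbb F\otimes R_{N'}$, and write $P=\sum_jP_jz_{N'}^j$. By
minimality there is a monomial $a$ in the first $N'-1$ variables such that the
elements $b_j=\xi^{\otimes(N'-1)}(aP_j)$ are not all zero. (For $N'=1$ take
$b_j=P_j$.) Then $\sum_jb_j\xi_{n+j}=0$ for all $n\in\Z$. A solution of this
recurrence with sufficiently many consecutive zeros is identically zero. Finally,
$e_n$ is injective exactly when $\xi_n\ne0$.
\end{proof}

\begin{lemma}\label{line}
Let $C'=C+\R\delta$. Then $w\in I(C')$.
\end{lemma}

\begin{proof}
The element $w$ commutes with every $e_n$. Let $\nu\in\Omega$. If $e_n$ is
injective, then $e_nwV_{\nu-\beta_n}\subset wV_\nu=0$, so $w$ kills
$V_{\nu-\beta_n}$. Suppose instead that all $e_n$ are locally nilpotent. Since
$k=0$, we have $\nu(\beta_n^\vee)=\nu(\beta_0^\vee)$. Lemmas \ref{cone}(ii) and
\ref{sl2}(ii) give $V_{\nu+\beta_n}=e_nV_\nu$, so $w$ kills $V_{\nu+\beta_n}$.

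By Lemma \ref{gaps}, in either case there are a sign $\varepsilon$ and a set
$Z\subset\Z$ with bounded gaps, unbounded in both directions, such that $w$ kills
the weight spaces with weights in
$$\Omega+\varepsilon\beta_0+\varepsilon rZ\delta .$$
Let $\Omega$ be cut out by the translate $T$ of $C$, and let $m$ bound the gaps
of $Z$. Choose a translate $T'$ of $C$ with
$T'+[0,mr]\delta\subset T+\varepsilon\beta_0$. Then the displayed set contains
the $C'$-region cut out by $T'+\R\delta$.
\end{proof}

We can now finish the proof of Theorem \ref{main}. Let $\Omega'$ be a $C'$-region
on whose weight spaces $w$ vanishes. Since $\Omega'+\delta=\Omega'$, the set of
elements of $U$ that kill $V_\nu$ for all $\nu\in\Omega'$ is stable under every
$\ad h_n$. So it contains all of $\langle R_Np\rangle$. By Lemma \ref{gen},
$$\mult(PL^{\otimes N})\subset\sum_{i=1}^m(\ad a_i)\langle R_Np\rangle$$
for some $P\ne0$ and finitely many $a_i\in U(L)$. Each $\ad a_i$ has the form
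$u\mapsto\sum a'ua''$, and only finitely many weights $\gamma$ occur among all
the elements $a''$. Choose $\nu$ such that $\nu+\gamma\in\Omega'$ for all these
$\gamma$. Then $\mult(PL^{\otimes N})$ kills $V_\nu$, which is nonzero by
density. As $\mult(PL^{\otimes N})$ is stable under $\ad L$, it kills
$U(L)V_\nu=V$. By Proposition \ref{loop}(ii), $V$ is a loop module. This proves
Theorem \ref{main} and Corollary \ref{cor}.\qed

\section{Twisted localization of induced modules}

In this section we fix $\lambda\in\h^*$ with $k=\lambda(c)\ne0$. We apply the
twisted localization used in \cite{FGM} to modules induced from the Heisenberg
subalgebra, with an infinite tensor product in place of the Fock module. Our
second main result is the following.

\begin{theorem}\label{family}
There is a family $V_a$, $a=(a_1,a_2,\dots)\in\C^{\N}$, of simple dense modules
with support $\lambda+Q$ that has the following properties.
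\begin{itemize}
\item[(i)] In suitable bases, indexed by a fixed countable set, all matrix
coefficients of the action of $\g$ on $V_a$ are polynomials in $a$.
\item[(ii)] $V_a\simeq V_b$ if and only if $a_j=b_j$ for all but finitely many
$j$.
\end{itemize}
\end{theorem}

Choose $z\in\C$ with $2z\notin\Z$ and $2z+2\lambda(\beta_0^\vee)\notin\Z$, and
put $\lambda'=\lambda+z\beta_0$.

\subsection{Modules of the Heisenberg subalgebra}
Choose a homogeneous basis $(y_i)$ of the part of $L_0$ of positive degree. Since
$k\ne0$, the part of negative degree has a basis $(\partial_i)$ with
$[\partial_i,y_j]=\delta_{ij}$ in $U$. For $j\ge1$ pick basis vectors $y_j'$ and
$y_j''$ of degrees $3^jr$ and $2\cdot3^jr$, with dual vectors $\partial_j'$ and
$\partial_j''$. Consider the homogeneous polynomials and the formal products
$$v_j=(y_j')^2+a_jy_j'',\qquad g_n=\prod_{j>n}v_j,$$
and let $G_a=\bigcup_{n\geq0}\C[y]\,g_n$, where $g_{n-1}=v_ng_n$. The $y_i$ act
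by multiplication and the $\partial_i$ by differentiation. Grade $G_a$ by
$\deg g_0=0$, and let $\h$ act on the component of degree $n$ by
$\lambda'+n\delta$. Every degree occurs.

Each vector of $G_a$ can be written as $\phi\,g_n$ for all large $n$, with $\phi$
a polynomial that does not involve $y_j'$ or $y_j''$ for $j>n$. Differentiating
$\phi$ to a constant, we see that $G_a$ is a simple module of $\h+L_0$. This form
of the vectors also gives the following property: for each finite-dimensional
subspace $W\subset G_a$ and all large $m$,
\begin{equation}\label{free}
\text{the action map }\Big(L_0\cap\bigoplus_{n\ge m}L[n]\Big)\otimes W\to G_a
\text{ is injective.}
\end{equation}

\begin{lemma}\label{tail}
$G_a\simeq G_b$ if and only if $a_j=b_j$ for all large $j$.
\end{lemma}

\begin{proof}
If the sequences eventually agree, the two modules coincide. The operator
$2y_j'\partial_j''-a_j\partial_j'$ kills any given vector of $G_a$ for all large
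$j$. It sends $(y_j')^2+b_jy_j''$ to $2(b_j-a_j)y_j'$. So, for large $j$, it
kills a given nonzero vector of $G_b$ only if $a_j=b_j$.
\end{proof}

\subsection{Induction and localization}
Let $L_+$ act on $G_a$ by zero, and let $M_a=U(L_-)\otimes G_a$ be the $\g$-module
induced from $\h+L_0+L_+$. The next proof follows the usual pattern for imaginary
Verma modules (\cite{F1}, \cite{BBFK}).

\begin{lemma}\label{ind}
The module $M_a$ is simple.
\end{lemma}

\begin{proof}
Heights are bounded above on $M_a$, so every nonzero submodule contains a nonzero
vector $u$ killed by $L_+$. It suffices to show that $u\in G_a$. Fix an ordered
basis $(b_i)$ of $L_-$ consisting of root vectors, and write $u$ as a sum of
ordered monomials in the $b_i$ with coefficients in $G_a$. Let
$\partial u/\partial b_i$ denote the formal partial derivative of this
expression.

Let $x$ run over the root vectors of height $1$ and of degree $m\gg0$. We note
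that
\begin{equation}\label{cent}
\text{no nonzero element of $L_-$ commutes with all such $x$.}
\end{equation}
By $\C[\tau^{\pm1}]$-linearity such an element would commute in $L$ with all
elements of height $1$. Its image in each $L/(\tau-z)L\simeq\s$ would then be an
element of $\s_-$ commuting with all simple root vectors, hence zero.

Expand $xu$ in ordered monomials. Every term has exactly one factor whose degree
is within a bounded distance of $m$. This factor is either some $b_i$, or an
element of $L_0$ applied to a coefficient of $u$. The terms of the two kinds lie
in complementary subspaces. Those of the second kind add up to
$\sum(\partial u/\partial b_i)\,[x,b_i]$, where the sum is over the $b_i$ of
height $-1$ and $[x,b_i]$ acts on the factor $G_a$. By \eqref{free} we get
$\sum\partial u/\partial b_i\otimes[x,b_i]=0$. By \eqref{cent}, $u$ involves no
$b_i$ of height $-1$.

Now let $\bar u\in S(L_-)\otimes G_a$ be the symbol of $u$. The part of $xu$ of
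maximal length is $\sum_i[x,b_i]\,\partial\bar u/\partial b_i$, and the $[x,b_i]$
are linear forms in variables that do not occur in $\bar u$. So
$\sum_i[x,b_i]\otimes\partial\bar u/\partial b_i=0$. By \eqref{cent} all
derivatives of $\bar u$ vanish, that is, $u\in G_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
The vector $f$ of \S\ref{loc} is injective on $M_a$, and $e_0$ is locally
nilpotent. Put $V_a=\mathcal D^zM_a$. The support of $M_a$ consists of all
weights obtained from $\lambda'+\Z\delta$ by subtracting roots of positive
height. Since $\theta$ involves every simple root of $\s$, adding $\Z\beta_0$
gives $\lambda'+Q$. Hence $\Supp V_a=\lambda+Q$.

By Lemma \ref{ind}, $V_a$ is a simple $U[f^{-1}]$-module. The Casimir element
$\mathcal C$ of the root $\beta_0$ commutes with $f$, so it is fixed by
$\Theta_z$. By Lemma \ref{sl2}(i) it is locally finite on $V_a$, with eigenvalues
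$\omega(\kappa)$, $\kappa\in\lambda(\beta_0^\vee)+2z+\Z$. On a weight space of
$V_a$ we have $fe_0=\mathcal C-\omega(\kappa')$ with
$\kappa'\in\lambda(\beta_0^\vee)+\Z$. The choice of $z$ gives
$\omega(\kappa)\ne\omega(\kappa')$. Thus $fe_0$ is locally finite and injective,
and hence bijective on every $U$-submodule of $V_a$. So every $U$-submodule is
stable under $f^{-1}$, and $V_a$ is simple.

(i) The space $\C[y_j',y_j'']$ has a basis consisting of $v_j$ and the monomials
other than $(y_j')^2$. The transition matrices between this basis and the
monomial basis are polynomial in $a_j$ in both directions. Taking products, with
the factor $v_j$ for almost all $j$ and with monomials in the remaining
variables, we get a basis of $G_a$ in which $\h+L_0$ acts by matrices polynomial
in $a$. Multiply it by the ordered monomials in the $b_i$, with $f$ placed first
and allowed any exponent in $z+\Z$. This gives the required basis of $V_a$.

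(ii) An isomorphism $V_a\simeq V_b$ commutes with $f^{-1}$. Undoing the twist, we
get $M_a[f^{-1}]\simeq M_b[f^{-1}]$. Every nonzero submodule of $M_a[f^{-1}]$
meets $M_a$, so $M_a$ is its only simple submodule. Hence $M_a\simeq M_b$, and
the components of maximal height give $G_a\simeq G_b$. Conversely,
$G_a\simeq G_b$ implies $V_a\simeq V_b$. Now apply Lemma \ref{tail}.
\end{proof}

A $\g$-module structure on a vector space with a fixed countable basis is given
by countably many complex matrix coefficients. So it makes sense to ask that an
invariant be a Borel function of the module. Kechris and Louveau \cite{KL} proved
that eventual equality on $\C^{\N}$ is not Borel reducible to the orbit relation
of any Borel action of a Polish group. Together with Theorem \ref{family} this
gives the following.

\begin{corollary}\label{nogo}
Let $\lambda(c)\ne0$, and let a Polish group act in a Borel way on a standard
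Borel space $X$. There is no Borel map from the simple dense modules with support
$\lambda+Q$ to $X$ under which two modules are isomorphic exactly when their
images lie in the same orbit. In particular, these modules cannot be classified
in a Borel way by sequences of complex numbers, by countable sets of complex
numbers, or by countable structures up to isomorphism.
\end{corollary}

\begin{remark}
The simple dense modules of $A_1^{(1)}$ constructed in \cite[\S6]{FGM} are not
loop modules, even at level zero, because the algebra generated by the root
vectors acting as multiplication by variables is a polynomial algebra in
infinitely many variables that acts faithfully. So all their weight spaces are
faithful by Theorem \ref{main}. We do not know whether Theorem \ref{growth} and
Corollary \ref{nogo} hold for the simple dense modules of level zero that are not
loop modules.
\end{remark}

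\end{document}
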